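\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\V}{{\mathcal{V}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\mp}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}

\begin{document}

\title[A short proof of Tapp's obstruction]{A short proof of Tapp's obstruction to positive curvature on homogeneous bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tapp proved that a positively curved quotient $M=H\backslash((G,h)\times F)$, with $h$ left-invariant and $\dim(H)<\dim(G)$, also carries a homogeneous metric of positive curvature. His proof depends on Geroch's theorem and on the classification of fat homogeneous bundles. We give a short proof which needs neither, and which exhibits the homogeneous metric. Its only inputs are O'Neill's formula and the curvature of a bi-invariant metric.
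\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Tapp}, Tapp ruled out new examples of positive curvature in the following class of spaces. Take a compact Lie group $G$ with a left-invariant metric $h$, a closed subgroup $H\subset G$, and an isometric left action of $H$ on a compact Riemannian manifold $F$. The diagonal action of $H$ on $(G,h)\times F$ is free and isometric, so there is a Riemannian submersion
$$\pi:(G,h)\times F\ra M=H\backslash((G,h)\times F).$$
As usual, $M$ is understood to be connected. We use only that the orbit space $H\backslash F$ is connected, so connectedness of $F$ would serve equally well. The groups may be disconnected.

\begin{theorem}[Tapp]\label{T:main}
Suppose that $\dim(H)<\dim(G)$ and that the sectional curvature of $M$ is positive. Then $M$ carries a homogeneous metric of positive sectional curvature.
\end{theorem}

The case in which $F$ is a point is due to Geroch~\cite{Geroch}. Tapp's proof, the only one of the general case that we know, has two halves. The first shows that the bundle $M\ra H\backslash G$ is fat. It combines P\"uttmann's curvature formula~\cite{put}, an explicit computation of brackets of horizontal fields, and an approximation by generic elements of a maximal abelian subalgebra. The second half passes from fatness to a homogeneous metric through B\'erard-Bergery's classification of fat homogeneous bundles~\cite{BB}. When $\dim(F)=1$, it also requires Geroch's theorem, the list of positively curved normal homogeneous spaces, facts about circle bundles over rank one symmetric spaces, and Berger's theorem on zeros of Killing fields.

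None of these ingredients is needed here. We keep the idea, which Tapp adapted from Geroch, of seeking a nonpositively curved plane at a maximum of a certain function on $G$, and we make three changes. First, we compute with vector fields whose integral curves are geodesics, which cuts the curvature calculation to a few lines. Second, we choose among the maxima by maximizing a second function, which removes the approximation. Third, we establish a condition stronger than fatness, from which we read off directly that
$$M_0=H\backslash\big((G,h_0)\times(H,h_0)/K\big)$$
has positive curvature. Here $h_0$ is any bi-invariant metric on $G$, and $K$ is an isotropy group of the action on $F$, which turns out to be transitive. Geroch's theorem is reproved as a special case.

Several other ideas have earlier sources. Lemma~\ref{L:fields} expresses the classical conservation and equivariance of momentum for a left-invariant metric; see~\cite{Arnold}. Curvature is computed from vector fields dual to $1$-forms in~\cite{MMM}, and a related extremal argument for homogeneous metrics appears in~\cite[Lemma~1.1]{WZ}. Metrics like $M_0$, and the lower bound we use for their curvature, are standard~\cite{Cheeger},\cite{Eschenburg}. The principle that fatness excludes commuting directions in the fiber, which we reprove in the last step, goes back to~\cite{BB}; see also~\cite{fat}.

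\section{A curvature formula}

This section concerns $(G,h)$ alone. Let $\mg$ be the Lie algebra of $G$, fix a bi-invariant metric $h_0$, and write $\lb\cdot,\cdot\rb$ and $|\cdot|$ for its inner product and norm on $\mg$. Write $\nabla$ and $|\cdot|_h$ for the Levi-Civita connection and norm of $h$, and $k_h(u,v)=h(R(u,v)v,u)$ for its unnormalized sectional curvature.

For $Z\in\mg$, let $Z^R$ be the right-invariant field with value $Z$ at the identity. Its flow consists of left translations, so it is a Killing field of $h$. These fields span every tangent space and satisfy $[Z^R,C^R]=-[Z,C]^R$. For $A\in\mg$, define a vector field $\hA$ on $G$ by
\begin{equation}\label{E:def}
h(\hA,Z^R)=\lb A,Z\rb\quad\text{for all }Z\in\mg.
\end{equation}
For each $g\in G$, the map $A\mapsto\hA(g)$ is a linear isomorphism $\mg\ra T_gG$.

\begin{lem}\label{L:fields}
For all $A,B,Z\in\mg$,
\begin{gather}
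\nabla_{\hA}\hA=0,\qquad \nabla_{\hA}\hB=-\nabla_{\hB}\hA,\label{E:geo}\\
Z^R\big(h(\hA,\hB)\big)=h\big(\widehat{[A,Z]},\hB\big)+h\big(\hA,\widehat{[B,Z]}\big).\label{E:der}
\end{gather}
\end{lem}

\begin{proof}
The velocity of a geodesic has constant inner product with each Killing field $Z^R$. By~\eqref{E:def}, a geodesic whose initial velocity is $\hA(g)$ is therefore an integral curve of $\hA$. This gives the first identity in~\eqref{E:geo}, and polarization gives the second.

Differentiating the constant function $h(\hA,C^R)$ along the Killing field $Z^R$ yields
$$h([Z^R,\hA],C^R)=-h(\hA,[Z^R,C^R])=\lb A,[Z,C]\rb=\lb[A,Z],C\rb$$
for all $C\in\mg$. Thus $[Z^R,\hA]=\widehat{[A,Z]}$, and~\eqref{E:der} follows, again because $Z^R$ is Killing.
\end{proof}

\begin{lem}\label{L:curv}
If $X,Y\in\mg$ commute, then at some point $g_0\in G$,
$$k_h(\hX,\hY)+3\,|\nabla_{\hX}\hY|_h^2=\tfrac12\,\hX\hX\big(|\hY|_h^2\big)\leq0.$$
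\end{lem}

\begin{proof}
Let $S\subset G$ be the compact set on which $|\hY|_h^2$ attains its maximum, and let $g_0$ maximize $h(\hX,\hY)$ on $S$. The asserted inequality holds because $g_0\in S$, so it remains to prove the equality.

Define $\xi\in\mg$ by $\hY(g_0)=\xi^R(g_0)$. We claim that $[\xi,X]=0$. By~\eqref{E:der} and~\eqref{E:def}, at $g_0$ we have
$$0=Z^R\big(|\hY|_h^2\big)=2\lb[Y,Z],\xi\rb=2\lb[\xi,Y],Z\rb\quad\text{for all }Z\in\mg.$$
So $Y$ commutes with $\xi$ as well as with $X$, and hence with $Z_0=[\xi,X]$. By~\eqref{E:der}, the function $Z_0^R(|\hY|_h^2)$ vanishes on all of $G$, so the flow of $Z_0^R$ preserves $S$. The choice of $g_0$ now implies that at $g_0$,
$$0=Z_0^R\big(h(\hX,\hY)\big)=\lb[X,Z_0],\xi\rb=|Z_0|^2,$$
which proves the claim.

The $1$-form $\alpha=h(\hX,\cdot)$ is constant on each right-invariant field, so
$$d\alpha(\xi^R,Z^R)=-\alpha([\xi^R,Z^R])=\lb X,[\xi,Z]\rb=\lb[X,\xi],Z\rb=0$$
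for all $Z\in\mg$. Thus $d\alpha(\hY,\cdot)=0$ at $g_0$. Set $U=\nabla_{\hY}\hX$. At $g_0$ we obtain
\begin{equation}\label{E:U}
0=d\alpha(\hY,U)=|U|_h^2-h(\nabla_U\hX,\hY).
\end{equation}
By~\eqref{E:geo}, the identities $\nabla_{\hX}\hX=0$, $\nabla_{\hX}\hY=-U$ and $[\hY,\hX]=2U$ hold everywhere. Therefore
\begin{align*}
k_h(\hX,\hY)
&=h\big(\nabla_{\hY}\nabla_{\hX}\hX-\nabla_{\hX}\nabla_{\hY}\hX-\nabla_{[\hY,\hX]}\hX,\hY\big)\\
&=h(\nabla_{\hX}\nabla_{\hX}\hY,\hY)-2h(\nabla_U\hX,\hY)\\
&=\tfrac12\,\hX\hX\big(|\hY|_h^2\big)-|U|_h^2-2h(\nabla_U\hX,\hY).
\end{align*}
Substituting~\eqref{E:U} gives the equality at $g_0$.
\end{proof}

\section{Proof of the main theorem}

We use O'Neill's formula~\cite{ONeill} in the following form. If $\pi:P\ra N$ is a Riemannian submersion, $u$ is a horizontal vector, and $V$ is a horizontal vector field, then
\begin{equation}\label{E:ON}
k_N(d\pi(u),d\pi(V))=k_P(u,V)+3\,\|(\nabla^P_uV)^{\V}\|^2,
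\end{equation}
where the superscript $\V$ denotes the vertical part. Recall also that $k_{h_0}(A,B)=\frac14|[A,B]|^2$ for $A,B\in\mg$.

Let $\mh$ be the Lie algebra of $H$, and $\mp$ its $h_0$-orthogonal complement in $\mg$. The dimension hypothesis says that $\mp\neq0$. For $Z\in\mh$, let $Z^*$ be the action field on $F$. The vertical space of $\pi:(G,h)\times F\ra M$ at $(g,p)$ consists of the vectors $(Z^R(g),Z^*(p))$ with $Z\in\mh$. So for $X\in\mg$ and $w\in T_pF$, the vector $(\hX(g),w)$ is horizontal exactly when
\begin{equation}\label{E:hor}
\lb X,Z\rb+\lb w,Z^*(p)\rb_F=0\quad\text{for all }Z\in\mh.
\end{equation}
This condition does not involve $g$, which leaves us free to choose $g$ by Lemma~\ref{L:curv}.

\begin{lem}\label{L:obs}
Assume that $M$ has positive curvature. If $(X,w)\in\mg\oplus T_pF$ satisfies~\eqref{E:hor} and $Y\in\mp$ commutes with $X$, then $(X,w)$ and $(Y,0)$ are linearly dependent.
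\end{lem}

\begin{proof}
Take $g_0$ from Lemma~\ref{L:curv}. By~\eqref{E:hor}, the vector $u=(\hX(g_0),w)$ is horizontal, and the field $V=(\hY,0)$ is horizontal everywhere. In the product $P=(G,h)\times F$ we have $k_P(u,V)=k_h(\hX,\hY)$ and $\nabla^P_uV=(\nabla_{\hX}\hY,0)$. Hence~\eqref{E:ON} gives, at $(g_0,p)$,
$$k_M(d\pi(u),d\pi(V))\leq k_h(\hX,\hY)+3\,|\nabla_{\hX}\hY|_h^2\leq0.$$
So $u$ and $V(g_0,p)$ are linearly dependent, and the same is true of $(X,w)$ and $(Y,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $w\in T_pF$ is normal to the $H$-orbit of $p$, then Lemma~\ref{L:obs}, with $X=0$ and any nonzero $Y\in\mp$, shows that $w=0$. Thus all orbits are open. Since $H\backslash F$ is connected, the action on $F$ is transitive.

Fix $p\in F$. Let $K$ be its isotropy group, $\mk$ the Lie algebra of $K$, and $\mm$ the $h_0$-orthogonal complement of $\mk$ in $\mh$. For $X\in\mm\oplus\mp$, the functional $\lb X,\cdot\rb$ on $\mh$ descends to $\mh/\mk\cong T_pF$, so~\eqref{E:hor} has a solution $w$. Lemma~\ref{L:obs} therefore implies:
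\begin{equation}\label{E:star}
\text{if $X\in\mm\oplus\mp$ and $Y\in\mp$ commute, then they are linearly dependent.}
\end{equation}
(In the language of~\cite{KT}, every nonzero vector of $\mp$ is strongly fat. Fatness is the special case $X\in\mm$.)

The space $M_0$ is the Riemannian quotient of $(G,h_0)\times(H,h_0)$ by the free action of $H\times K$ given by $(a,k)\cdot(g,b)=(ag,abk^{-1})$. It is diffeomorphic to $M$, since $F$ is equivariantly diffeomorphic to $H/K$. Right translations of the factor $G$ descend to isometries of $M_0$, and these act transitively because every $(H\times K)$-orbit meets $G\times\{e\}$. So $M_0$ is homogeneous, and it suffices to show that its curvature is positive at the image of $(e,e)$.

The horizontal vectors at $(e,e)$ are the pairs $(A,-A^\mm)$ with $A\in\mm\oplus\mp$, where $A^\mm$ is the $\mm$-component of $A$. By~\eqref{E:ON}, the plane determined by linearly independent $A,B\in\mm\oplus\mp$ has unnormalized curvature at least
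$$\tfrac14|[A,B]|^2+\tfrac14|[A^\mm,B^\mm]|^2.$$
Suppose that both brackets vanish. Then $\ad_{A^\mm}$ and $\ad_{B^\mm}$ restrict to commuting skew-symmetric endomorphisms of $\mp\neq0$. They have a common eigenvector $v\in\mp\otimes\C$, and both eigenvalues are imaginary, so some nontrivial real combination of them annihilates $v$. After changing the basis of $\operatorname{span}\{A,B\}$, we may assume that $[B^\mm,v]=0$. Taking the real or imaginary part of $v$, we find a nonzero vector of $\mp$ which commutes with $B^\mm$. Since $\mm\cap\mp=0$, condition~\eqref{E:star} forces $B^\mm=0$. But then $B$ lies in $\mp$ and commutes with the independent vector $A$, contradicting~\eqref{E:star}. Hence $M_0$ has positive sectional curvature.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

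\bibitem{BB} L. B\'erard-Bergery, \emph{Sur certaines fibrations d'espaces homog\`enes riemanniens}, Compositio Math. \textbf{30} (1975), 43--61.

\bibitem{Cheeger} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{Eschenburg} J.-H. Eschenburg, \emph{Inhomogeneous spaces of positive curvature}, Differential Geom. Appl. \textbf{2} (1992), 123--132.

\bibitem{Geroch} R. Geroch, \emph{Group-quotients with positive sectional curvatures}, Proc. Amer. Math. Soc. \textbf{66} (1977), 321--326.

\bibitem{KT} M. Kerr and K. Tapp, \emph{A note on quasi-positive curvature conditions}, Differential Geom. Appl. \textbf{34} (2014), 63--79; arXiv:1211.3897.

\bibitem{MMM} M. Micheli, P. Michor and D. Mumford, \emph{Sectional curvature in terms of the cometric, with applications to the Riemannian manifolds of landmarks}, SIAM J. Imaging Sci. \textbf{5} (2012), 394--433; arXiv:1009.2637.

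\bibitem{ONeill} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem{put} T. P\"uttmann, \emph{Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. \textbf{138} (1999), 631--684.

\bibitem{Tapp} K. Tapp, \emph{Obstruction to positive curvature on homogeneous bundles}, Geom. Dedicata \textbf{119} (2006), 105--112; arXiv:math/0508394.

\bibitem{WZ} B. Wilking and W. Ziller, \emph{Revisiting homogeneous spaces with positive curvature}, J. Reine Angew. Math. \textbf{738} (2018), 313--328; arXiv:1503.06256.

\bibitem{fat} W. Ziller, \emph{Fatness revisited}, lecture notes, University of Pennsylvania, 2000.

\end{thebibliography}

\end{document}
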